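\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\h}{\mathfrak h}

\begin{document}

\title[Convergence criteria for the K\"ahler-Ricci flow]{K\"ahler-Ricci flow on Fano manifolds:\\ a short proof of Zhang's convergence criteria}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of Z.~Zhang's criteria for the exponential convergence of the K\"ahler-Ricci flow on a Fano manifold to a K\"ahler-Einstein metric or a soliton. The decay comes from one linear differential inequality for the average of the Ricci potential, valid from the initial time.
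\end{abstract}

\maketitle

\section{Introduction}

On a Fano manifold the normalized K\"ahler-Ricci flow exists for all time \cite{Ca}, but it need not converge. When a K\"ahler-Einstein metric or a soliton is known to exist, convergence is the subject of work of Chen and Tian \cite{ChTi}, Perelman, and Tian and Zhu \cite{TiZh2}; see \cite{GPS, Kl} for more recent proofs. A second line of work, begun by Phong and Sturm \cite{PhSt}, replaces the existence assumption by spectral conditions along the flow. Phong, Song, Sturm and Weinkove \cite{PSSW1, PSSW3} obtained convergence from lower bounds for the K-energy and for the first positive eigenvalue of $\bar\partial^*\bar\partial$ on vector fields. Munteanu and Sz\'ekelyhidi \cite{MuSz} relaxed the first of these bounds, and Zhang \cite{Zh} replaced it by the vanishing of the Futaki invariant. Zhang's result rests on a criterion involving only the Ricci potential. His argument was applied to stability questions in \cite{Zh2} and carried over to the Sasaki-Ricci flow in \cite{Co}.

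This note gives a simpler proof of that criterion and of the other convergence theorems of \cite{Zh}, with the same hypotheses and conclusions. We use no result of \cite{Zh}. Apart from classical formulas and linear theory, the inputs are Perelman's estimates and the interior derivative estimates for the flow. Both hold with no stability assumption, and estimates of both kinds are also needed in \cite{Zh}.

Let $M$ be a Fano manifold of complex dimension $n$, and $g_0$ a K\"ahler metric in the class $\pi c_1(M)$, of volume $V$. Consider the flow
\begin{equation}\label{KRF}
\partial_t g_{i\bar j}=-R_{i\bar j}+g_{i\bar j},\qquad g(0)=g_0 .
\end{equation}
The Ricci potential $u$ of $g=g(t)$ is the real function such that
\begin{equation}\label{RP}
R_{i\bar j}+u_{i\bar j}=g_{i\bar j}
\end{equation}
and $d\rho=V^{-1}e^{-u}dv_g$ is a probability measure. Put $a=\int_M u\,d\rho$. The main theorem is the following.

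\begin{theorem}[{\cite[Theorem 1.1]{Zh}}]\label{t1}
Assume that there is $\delta>0$ such that, for every $t\ge0$,
\begin{equation}\label{SP}
\int_M|\nabla u|^2d\rho\ge(1+\delta)\int_M(u-a)^2d\rho .
\end{equation}
Then $g(t)$ tends to a K\"ahler-Einstein metric, at an exponential rate in every $C^k$ norm.
\end{theorem}

\begin{remark}
The proof in \cite{Zh} works with the variance $Y=\int_M(u-a)^2d\rho$, whose evolution contains cubic terms. To absorb them, one first shows that $u-a\to0$ uniformly, and this in turn uses an estimate for $a''$. We differentiate neither $Y$ nor $a'$. The normalization of $u$ makes $e^{-a}-1$ comparable to $Y$, so that \eqref{SP} is already a linear differential inequality for $e^{-a}-1$. The smoothing lemma and the higher order decay arguments of \cite{PhSt, PSSW1}, with which Zhang's proof ends, are replaced by interpolation.

The quantity $-a$ is the $H$-functional, a relative entropy whose monotonicity is well known \cite{Pa, PSSW1, He}. Comparing an entropy with its dissipation is a standard method for diffusion equations \cite{BaEm}. Lam \cite{La} has recently used $H$ and Perelman's estimates to control the Taylor remainder that appears in \eqref{G} below, in order to compare the flow with the inverse Monge-Amp\`ere flow.
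\end{remark}

Let $\h$ be the space of holomorphic vector fields. The Futaki invariant $\xi\mapsto\int_M\xi(u)\,dv$ on $\h$ depends only on the K\"ahler class \cite{Fu}. Let $\lambda(t)$ be the least positive eigenvalue different from $1$ of the operator
$$L\psi=-\triangle\psi+g^{i\bar j}u_i\psi_{\bar j}$$
on complex-valued functions. Let $\mu(t)$ be the least positive eigenvalue of $-g^{i\bar j}\nabla_i\nabla_{\bar j}$ on sections of $T^{1,0}M$.

\begin{theorem}[{\cite[Theorems 1.5 and 1.6]{Zh}}]\label{t2}
The conclusion of Theorem \ref{t1} holds if the Futaki invariant vanishes and either $\inf_t\lambda(t)>1$ or $\inf_t\mu(t)>0$.
\end{theorem}

Here we write the deficit in the Poincar\'e inequality as a sum of two squares. This leads directly from $\mu$ to \eqref{SP}, whereas \cite{Zh} passes through two other eigenvalues and a comparison of two orthogonal projections.

Finally, let $X\in\h$, and suppose that $g_0$ is invariant under $\im X$. The modified flow is
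\begin{equation}\label{MKRF}
\partial_t g_{i\bar j}=-R_{i\bar j}+g_{i\bar j}+g_{k\bar j}\nabla_iX^k,\qquad g(0)=g_0 .
\end{equation}
Let $\theta$ be the real function with $\theta_{\bar j}=g_{i\bar j}X^i$ and $\int_Me^\theta dv=V$, and put $w=u+\theta$ and $a_X=\int_Mw\,d\rho$. The modified Futaki invariant $\xi\mapsto\int_M\xi(w)e^\theta dv$ is the same for all invariant metrics in the class \cite{TiZh1}.

\begin{theorem}[{\cite[Theorems 1.7, 4.1 and 4.3]{Zh}}]\label{t3}
Let $g(t)$ solve \eqref{MKRF}, and assume one of the following:
\begin{itemize}
\item[(i)] for some $\delta>0$ and every $t\ge0$,
$$\int_M|\nabla w|^2d\rho\ge(1+\delta)\int_M(w-a_X)^2d\rho;$$
\item[(ii)] the modified Futaki invariant vanishes, and either $\inf_t\lambda(t)>1$ or $\inf_t\mu(t)>0$.
\end{itemize}
Then $g(t)$ tends to a K\"ahler-Ricci soliton with vector field $X$, at an exponential rate in every $C^k$ norm.
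\end{theorem}

Theorems \ref{t1}, \ref{t2} and \ref{t3} are proved in \S2, \S3 and \S4 respectively. In \S5 we weaken the hypotheses slightly and discuss their necessity.

\section{K\"ahler-Ricci flow and the strict Poincar\'e inequality}

We write $\triangle=g^{i\bar j}\partial_i\partial_{\bar j}$ and $\nabla\psi=g^{i\bar j}\psi_{\bar j}\partial_i$. Constants are independent of $t$, and $C^k$ norms are taken with respect to $g_0$. Perelman's estimates \cite{SeTi} state that every solution of \eqref{KRF} satisfies
\begin{equation}\label{Pe}
|u|+|\nabla u|\le C,\qquad \Vol_{g(t)}B_{g(t)}(x,r)\ge\kappa r^{2n}\quad(0<r\le1),
\end{equation}
where $C,\kappa>0$ depend only on $g_0$. Set
$$f=u-a,\qquad Y=\int_Mf^2d\rho,\qquad Z=\int_M|\nabla f|^2d\rho-Y,$$
so that \eqref{SP} reads $Z\ge\delta Y$. By \eqref{Pe} we may fix $A>0$ such that, at every time, $|f|\le A$ and $f$ is $A$-Lipschitz for $g(t)$.

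We recall the standard evolution formulas. The flow is $\partial_tg_{i\bar j}=f_{i\bar j}$, and \eqref{RP} says that $g_{i\bar j}=-\partial_i\partial_{\bar j}\log(e^{-u}\det g)$. Hence the function $f+\partial_t\log(e^{-u}\det g)$ is pluriharmonic, and so constant on $M$. Its $\rho$-average is zero, because $\rho$ has constant mass. Thus
\begin{equation}\label{rho}
\partial_t\,d\rho=-f\,d\rho .
\end{equation}
Since $\partial_t\,dv=\triangle u\,dv$, this gives $\partial_tu=\triangle u+f$. Integrating by parts, we get
\begin{equation}\label{a}
a'=\int_M(\triangle u+f-uf)\,d\rho=Z .
\end{equation}

The first lemma is the only place where the hypothesis is used.

\begin{lemma}\label{l21}
If $Z\ge\delta Y$ for all $t$, then $Y(t)\le e^{2A}Y(0)e^{-\gamma t}$ with $\gamma=2\delta e^{-A}$.
\end{lemma}

\begin{proof}
Since $\int_Me^u\,d\rho=1$ and $\int_Mf\,d\rho=0$,
\begin{equation}\label{G}
G:=e^{-a}-1=\int_M(e^f-1-f)\,d\rho .
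\end{equation}
As $|f|\le A$, Taylor's formula gives
$$\tfrac12e^{-A}Y\le G\le\tfrac12e^AY .$$
In particular $e^{-a}\ge1$, and by \eqref{a},
$$G'=-e^{-a}Z\le-\delta Y\le-\gamma G .$$
Therefore $Y(t)\le2e^AG(0)e^{-\gamma t}\le e^{2A}Y(0)e^{-\gamma t}$.
\end{proof}

The other two lemmas are standard, and we include their proofs for completeness. The first is the argument of \cite[Lemma 3]{PSSW1}.

\begin{lemma}\label{l22}
At every time, $\|f\|_{C^0}^{2n+2}\le CY$.
\end{lemma}

\begin{proof}
Let $m=\|f\|_{C^0}=|f(x)|$. Then $|f|\ge m/2$ on the ball about $x$ of radius $m/(2A)\le1$. By \eqref{Pe}, this ball has $\rho$-measure at least $C^{-1}m^{2n}$.
\end{proof}

\begin{lemma}\label{l23}
If $\|f\|_{C^0}$ decays exponentially, then $g(t)$ converges exponentially in every $C^k$ norm to a stationary solution of the flow.
\end{lemma}

\begin{proof}
The function $\phi(t)=\int_0^tf(s)\,ds$ is uniformly bounded, and $g_{i\bar j}=(g_0)_{i\bar j}+\phi_{i\bar j}$. By \eqref{rho} we have $dv=e^{u-u(0)-\phi}dv_{g_0}\le C\,dv_{g_0}$.

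Let $S=\tr_gg_0$, and let $K\ge0$ bound the bisectional curvature of $g_0$ from above. The Schwarz lemma computation \cite{Ya} gives
$$\triangle\log S\ge S^{-1}\langle\Ric,g_0\rangle_g-KS,$$
while $\partial_tS=\langle\Ric,g_0\rangle_g-S$ and $\triangle\phi=n-S$. With $\Box=\partial_t-\triangle$, it follows that
\begin{equation}\label{Sch}
\Box\log S\le KS+C,\qquad \Box\phi\ge S-C .
\end{equation}
Thus $\Box(\log S-(K+1)\phi)\le C-S$. At a maximum point of $\log S-(K+1)\phi$ on $M\times[0,T]$, either $t=0$ or $S\le C$. As $\phi$ is bounded, $S\le C$ everywhere. Together with the bound on $dv$, this gives $C^{-1}g_0\le g(t)\le Cg_0$.

We now use the interior estimates \cite[Corollary 1.2]{ShWe}, rescaled to the normalized flow: if a solution of the equation in \eqref{KRF} satisfies $N^{-1}g_0\le g\le Ng_0$ on $M\times[s,s+1]$, then $\|g(s+1)\|_{C^k}\le C(k,N,g_0)$ for every $k$. So $g(t)$ is bounded in every $C^k$. By the flow equation, so is $f_{i\bar j}=\partial_tg_{i\bar j}$, and by elliptic regularity for $\triangle_{g_0}$, so is $f$. The interpolation inequality
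$$\|f\|_{C^k}\le C_k\|f\|_{C^0}^{1/2}\|f\|_{C^{2k}}^{1/2}$$
shows that $f$, and hence $\partial_tg$, decays exponentially in every $C^k$. Thus $g(t)$ converges exponentially to a K\"ahler metric $g_\infty\ge C^{-1}g_0$, at which the right side of the flow equation vanishes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Lemmas \ref{l21} and \ref{l22} give $\|f\|_{C^0}\le Ce^{-\gamma t/(2n+2)}$, and Lemma \ref{l23} applies.
\end{proof}

\section{The Poincar\'e deficit and the Futaki invariant}

In this section $g$ is one fixed metric in $\pi c_1(M)$, and $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2(d\rho)$. The operator $L$ is elliptic and satisfies $\langle L\psi,\chi\rangle=\langle\nabla\psi,\nabla\chi\rangle$. In a unitary frame, the Ricci identity gives
$$(L\psi)_{\bar k}=-\nabla_j\psi_{\bar j\bar k}+u_j\psi_{\bar j\bar k}+(R_{j\bar k}+u_{j\bar k})\psi_{\bar j}.$$
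By \eqref{RP} the last term is $\psi_{\bar k}$. Pairing with $\nabla\chi$, we obtain the Bochner formula \cite{Fu}
\begin{equation}\label{Bo}
\langle L\psi,L\chi\rangle=\langle\bar\partial\nabla\psi,\bar\partial\nabla\chi\rangle+\langle\nabla\psi,\nabla\chi\rangle .
\end{equation}
Taking $\chi=\psi$ to be an eigenfunction, we see that the positive eigenvalues of $L$ are at least $1$, and that $\nabla\psi\in\h$ when $L\psi=\psi$.

For a smooth function $f$ with $\int_Mf\,d\rho=0$, put $Z(f)=\|\nabla f\|^2-\|f\|^2$. The next lemma says that this deficit controls the distance from $\nabla f$ to $\h$. The identity \eqref{sq} in its proof is H\"ormander's $L^2$ argument \cite{Ho} with the remainder kept; compare the refinements of the Brascamp-Lieb inequality in \cite{Ha}.

\begin{lemma}\label{l31}
We have $Z(f)\ge0$, and there is $\xi\in\h$ with
$$\|\nabla f-\xi\|^2\le\Lambda Z(f),\qquad \Lambda=\min\Big\{1+\frac{e^{\osc u}}{\mu},\ \frac{\lambda}{\lambda-1}\Big\}.$$
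\end{lemma}

\begin{proof}
Solve $L\psi=f$. Then $\langle\nabla f,\nabla\psi\rangle=\|f\|^2$, and \eqref{Bo} gives $\|\bar\partial\nabla\psi\|^2=\|f\|^2-\|\nabla\psi\|^2$. Expanding the square, we find
\begin{equation}\label{sq}
Z(f)=\|\nabla f-\nabla\psi\|^2+\|\bar\partial\nabla\psi\|^2 .
\end{equation}
By the definition of $\mu$, there is $\xi\in\h$ with
$$\mu\int_M|\nabla\psi-\xi|^2dv\le\int_M|\bar\partial\nabla\psi|^2dv .$$
Inserting the weight $e^{-u}$ gives $\|\nabla\psi-\xi\|^2\le e^{\osc u}\mu^{-1}\|\bar\partial\nabla\psi\|^2$. The triangle and Cauchy-Schwarz inequalities, with \eqref{sq}, now give the first bound.

For the second, write $f=f_0+f_+$, where $f_0$ is the projection of $f$ to $\ker(L-1)$, and take $\xi=\nabla f_0$. Then
$$Z(f)=\|\nabla f_+\|^2-\|f_+\|^2\ge(1-\lambda^{-1})\|\nabla f-\xi\|^2 .\qedhere$$
\end{proof}

As Phong and Sturm observed \cite{PhSt}, the vanishing of the Futaki invariant means that $\nabla u$ is orthogonal to $\h$. We use this in a form that also covers solitons.

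\begin{proposition}\label{p32}
Let $w$ be a smooth real function such that $\int_M\xi(w)e^wd\rho=0$ for all $\xi\in\h$, and let $f=w-\int_Mw\,d\rho$. Then
$$\|f\|^2\le e^{\osc w}\Lambda\,Z(f).$$
\end{proposition}

\begin{proof}
The hypothesis says that $\nabla f$ is orthogonal to $\h$ in $L^2(e^wd\rho)$. With $\xi$ as in Lemma \ref{l31}, we therefore have
$$\int_M|\nabla f|^2e^wd\rho\le\int_M|\nabla f-\xi|^2e^wd\rho .$$
Hence $\|f\|^2\le\|\nabla f\|^2\le e^{\osc w}\|\nabla f-\xi\|^2\le e^{\osc w}\Lambda\,Z(f)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Since $e^ud\rho=V^{-1}dv$, Proposition \ref{p32} applies to $w=u$ at each time. By \eqref{Pe} and either spectral assumption, $e^{\osc u}\Lambda$ is bounded along the flow. So \eqref{SP} holds with a uniform $\delta>0$, and Theorem \ref{t1} applies.
\end{proof}

\section{The flow modified by a holomorphic vector field}

Let $g(t)$ solve \eqref{MKRF}, and let $\sigma_t$ be the flow of $\re X$. The last term of \eqref{MKRF} is $\theta_{i\bar j}=(\mathcal L_{\re X}\,g)_{i\bar j}$. Thus $g(t)=\sigma_t^*\tilde g(t)$, where $\tilde g$ solves \eqref{KRF}, and in particular \eqref{Pe} holds for $g(t)$. In this section we put
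$$f=w-a_X,\qquad \phi=\int_0^tf\,ds,\qquad \Box=\partial_t-\triangle-\re X,$$
and define $Y$ and $Z$ from this $f$ as in \S2. Again $\partial_tg_{i\bar j}=f_{i\bar j}$, so the proof of \eqref{rho} is unchanged. The following facts are known \cite{TiZh1, PSSW3}, and have short proofs.

\begin{lemma}\label{l41}
Along \eqref{MKRF} we have $a_X'=Z$, and the functions $w$, $|\nabla w|$ and $(\re X)\phi$ are uniformly bounded.
\end{lemma}

\begin{proof}
Differentiating $\theta_{\bar j}=g_{i\bar j}X^i$ gives $\partial_t\theta=Xw+c(t)$, so
$$\partial_t(e^\theta dv)=(\triangle w+Xw+c(t))\,e^\theta dv .$$
The mass of $e^\theta dv$ is constant, and $\int_M(\triangle w+Xw)e^\theta dv=0$ by integration by parts. Hence $c(t)=0$. It follows that $Xw$ is real and that $\theta-\theta(0)=X\phi=(\re X)\phi$. At an extremum of $\theta$ on $M$ the field $X$ vanishes, so $\theta=\theta(0)$ there. Thus $\theta$, $(\re X)\phi$ and $w$ are uniformly bounded.

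Since $e^wd\rho=V^{-1}e^\theta dv$, the last display and \eqref{rho} give $\Box w=f$. Therefore
$$a_X'=\int_M(\triangle w+Xw+f-wf)\,d\rho=\int_M|\nabla w|^2d\rho-Y=Z .$$
Pulling back by $\sigma_{-t}$ turns $\Box$ into the heat operator of $\tilde g$, so the usual Bochner computation gives
$$\Box|\nabla w|^2=|\nabla w|^2-|\nabla\nabla w|^2-|\nabla\bar\nabla w|^2\le|\nabla w|^2 .$$
Also $\Box w^2=2wf-2|\nabla w|^2$. Hence $\Box(|\nabla w|^2+w^2)\le C-|\nabla w|^2$, and the maximum principle bounds $|\nabla w|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
Since $e^wd\rho=V^{-1}e^\theta dv$, Proposition \ref{p32} and the bounds on $u$ and $w$ show that (ii) implies (i).

Assume (i), that is, $Z\ge\delta Y$. We have $\int_Me^wd\rho=1$ and $a_X'=Z$, and $f$ is uniformly bounded and uniformly Lipschitz. So the proofs of Lemmas \ref{l21} and \ref{l22} apply with $a_X$ in place of $a$, and $\|f\|_{C^0}$ decays exponentially.

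Two points in the proof of Lemma \ref{l23} involve $X$. First, \eqref{Sch} holds for the present operator $\Box$, because $(\re X)\phi$ is bounded and
$$(\partial_t-\re X)S=\langle\Ric,g_0\rangle_g-S-\tr_g(\mathcal L_{\re X}\,g_0)\le\langle\Ric,g_0\rangle_g+CS .$$
Hence $C^{-1}g_0\le g(t)\le Cg_0$ as before. Second, we apply the interior estimates to $\sigma_{-\tau}^*g(s+\tau)$ for $0\le\tau\le1$. These metrics solve the unmodified equation and are equivalent to $g_0$, uniformly in $s$. So $g(s+1)$ is bounded in every $C^k$. The rest of the proof is unchanged, and the limit is a stationary solution of \eqref{MKRF}, that is, a soliton with vector field $X$.
\end{proof}

\section{Concluding remarks}

\begin{remark}
In all three theorems, the strict Poincar\'e inequality or the eigenvalue bound is needed only for $t$ in a measurable set $E$ with $\liminf_{T\to\infty}|E\cap[0,T]|/T>0$. Indeed, $G'\le-\gamma G$ on $E$, and $G'\le0$ at all times because $Z\ge0$. Thus $G(T)\le G(0)e^{-\gamma|E\cap[0,T]|}$, and the rest of the argument is the same.
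\end{remark}

\begin{remark}
The hypotheses are also necessary, as noted in \cite[Remark 5.2]{Zh}. Suppose that $g(t)$ converges smoothly to a soliton with vector field $X$, possibly zero. Then $w=0$ in the limit, so the modified Futaki invariant vanishes. Next, $\mu$ is the best constant in
$$\mu\inf_{\xi\in\h}\int_M|W-\xi|^2dv\le\int_M|\bar\partial W|^2dv .$$
Since $\h$ and $\bar\partial$ are fixed and the metrics are uniformly equivalent, $\inf_t\mu(t)>0$. Proposition \ref{p32} then gives the strict Poincar\'e inequality.

Finally, let $L\psi=\lambda\psi$ with $\psi\ne0$. Every element of $\h$ has the form $\nabla\chi$, because $H^{0,1}(M)=0$, so \eqref{Bo} shows that $\nabla\psi$ is orthogonal to $\h$ in $L^2(d\rho)$. Hence
$$e^{-\osc u}\mu\|\nabla\psi\|^2\le\|\bar\partial\nabla\psi\|^2=(\lambda-1)\|\nabla\psi\|^2 .$$
This is Zhang's inequality $\lambda\ge1+e^{-\osc u}\mu$, and it gives $\inf_t\lambda(t)>1$.
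\end{remark}

\begin{thebibliography}{99}

\bibitem{BaEm} D. Bakry and M. \'Emery, \emph{Diffusions hypercontractives}, S\'eminaire de Probabilit\'es XIX, Lecture Notes in Math. 1123, Springer, 1985, 177--206.

\bibitem{Ca} H.-D. Cao, \emph{Deformation of K\"ahler metrics to K\"ahler-Einstein metrics on compact K\"ahler manifolds}, Invent. Math. 81 (1985), 359--372.

\bibitem{ChTi} X.X. Chen and G. Tian, \emph{Ricci flow on K\"ahler-Einstein surfaces}, Invent. Math. 147 (2002), 487--544.

\bibitem{Co} T.C. Collins, \emph{Stability and convergence of the Sasaki-Ricci flow}, arXiv:1105.3947.

\bibitem{Fu} A. Futaki, \emph{K\"ahler-Einstein metrics and integral invariants}, Lecture Notes in Math. 1314, Springer, 1988.

\bibitem{GPS} B. Guo, D.H. Phong and J. Sturm, \emph{On the K\"ahler-Ricci flow on Fano manifolds}, arXiv:2001.06329.

\bibitem{Ha} G. Harg\'e, \emph{Reinforcement of an inequality due to Brascamp and Lieb}, J. Funct. Anal. 254 (2008), 267--300.

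\bibitem{He} W. He, \emph{K\"ahler-Ricci soliton and $H$-functional}, arXiv:1208.1020.

\bibitem{Ho} L. H\"ormander, \emph{$L^2$ estimates and existence theorems for the $\bar\partial$ operator}, Acta Math. 113 (1965), 89--152.

\bibitem{Kl} N. Klemyatin, \emph{A priori estimates for parabolic Monge-Amp\`ere equations on Fano manifolds}, arXiv:2612.05726.

\bibitem{La} S.T. Lam, \emph{Complete asymptotics of the K\"ahler-Ricci flow on K-semistable Fano manifolds}, arXiv:2612.13494.

\bibitem{MuSz} O. Munteanu and G. Sz\'ekelyhidi, \emph{On convergence of the K\"ahler-Ricci flow}, arXiv:0904.3505.

\bibitem{Pa} N. Pali, \emph{Characterization of Einstein-Fano manifolds via the K\"ahler-Ricci flow}, Indiana Univ. Math. J. 57 (2008), 3241--3274.

\bibitem{PSSW1} D.H. Phong, J. Song, J. Sturm and B. Weinkove, \emph{The K\"ahler-Ricci flow and the $\bar\partial$ operator on vector fields}, J. Differential Geom. 81 (2009), 631--647.

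\bibitem{PSSW3} D.H. Phong, J. Song, J. Sturm and B. Weinkove, \emph{The modified K\"ahler-Ricci flow and solitons}, arXiv:0809.0941.

\bibitem{PhSt} D.H. Phong and J. Sturm, \emph{On stability and the convergence of the K\"ahler-Ricci flow}, J. Differential Geom. 72 (2006), 149--168.

\bibitem{SeTi} N. Sesum and G. Tian, \emph{Bounding scalar curvature and diameter along the K\"ahler Ricci flow (after Perelman)}, J. Inst. Math. Jussieu 7 (2008), 575--587.

\bibitem{ShWe} M. Sherman and B. Weinkove, \emph{Interior derivative estimates for the K\"ahler-Ricci flow}, Pacific J. Math. 257 (2012), 491--501.

\bibitem{TiZh1} G. Tian and X.H. Zhu, \emph{A new holomorphic invariant and uniqueness of K\"ahler-Ricci solitons}, Comment. Math. Helv. 77 (2002), 297--325.

\bibitem{TiZh2} G. Tian and X.H. Zhu, \emph{Convergence of K\"ahler-Ricci flow}, J. Amer. Math. Soc. 20 (2007), 675--699.

\bibitem{Ya} S.-T. Yau, \emph{A general Schwarz lemma for K\"ahler manifolds}, Amer. J. Math. 100 (1978), 197--203.

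\bibitem{Zh} Z.L. Zhang, \emph{K\"ahler Ricci flow on Fano manifolds with vanished Futaki invariants}, arXiv:1010.5959.

\bibitem{Zh2} Z.L. Zhang, \emph{K\"ahler Ricci flow with vanished Futaki invariant}, arXiv:1011.4799.

\end{thebibliography}

\end{document}
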